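\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tN}{\tilde N}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Blowup of the $n$-harmonic flow]{Finite time blowup of the $n$-harmonic flow into generic targets and round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheung and Hong proved that the $n$-harmonic map flow from $S^n$ to $X\#T^m$ can blow up in finite time if $m>n$ and $\pi_n(X)\neq0$. For $n\ge3$, we remove the torus for an open and dense set of metrics on $X$. For arbitrary metrics, we replace it by any closed manifold with infinite fundamental group. In both cases the domain is any closed $n$-manifold, and every homotopy class contains an open set of initial maps which blow up before any given time. We also extend the blow-up theorem of Chang--Ding--Ye for the round sphere to all dimensions.
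\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be closed connected Riemannian manifolds with $\dim M=n\ge3$, and regard $N$ as a Riemannian submanifold of $\R^L$ with second fundamental form $A$. The $n$-energy of $u:M\to N$ on $\Omega\subset M$ is the conformally invariant integral
\[E(u;\Omega)=\frac1n\int_\Omega|\nabla u|^n\,dv,\qquad E(u)=E(u;M).\]
Its negative gradient flow is the $n$-harmonic map flow
\begin{equation}\label{flow}
\partial_tu=\tau(u):=\Delta_nu+|\nabla u|^{n-2}A(u)(\nabla u,\nabla u),
\end{equation}
where $\Delta_nu=\Div(|\nabla u|^{n-2}\nabla u)$.

On surfaces, \eqref{flow} is the heat flow of Eells and Sampson \cite{ES}, for which Struwe \cite{St} constructed global weak solutions with finitely many singular points. Chang, Ding and Ye \cite{CDY} showed that singularities do form: an equivariant solution from the disc to $S^2$ blows up when its boundary angle exceeds $\pi$. Hungerb\"uhler \cite{Hu} developed the existence theory for $n\ge3$ and conjectured that finite time blow-up occurs there too. Chen, Cheung, Choi and Law \cite{CCCL} confirmed this for certain equivariant maps from $B^3$ to $S^3$, by an argument restricted to $n=3$.

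A second approach, proposed by Qing and Tian \cite{QT}, derives blow-up from the absence of necks at infinite time. It was carried out for special targets by Topping \cite{To} and Chen--Li \cite{CL} when $n=2$, and by Liu--Yin \cite{LY} for biharmonic maps. In this way Cheung and Hong \cite{CH} obtained examples for every $n$: if $X$ is closed, $\dim X=m>n$ and $\pi_n(X)\ne0$, then infinitely many maps $S^n\to X\#T^m$ blow up in finite time. To our knowledge this is the best previous result for $n\ge4$. Its proof depends on the fundamental group of the torus, applies to special homotopy classes, and does not bound the blow-up time.

We work with the following class of solutions.

\begin{definition}
A continuous map $u:M\times[0,T]\to N$ is a \emph{regular solution} if $\nabla u\in L^\infty$, $\partial_tu\in L^2$, and \eqref{flow} holds in the sense of distributions.
\end{definition}

From the existence theory (\cite{Hu}, see also \cite{FR}) we use one fact. For each smooth $u_0$ there are $T_{\max}(u_0)\in(0,\infty]$ and a solution with initial value $u_0$ which is regular on $[0,T]$ for every $T<T_{\max}$, and whose gradient is unbounded on $M\times[0,T_{\max})$ if $T_{\max}<\infty$.

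Let $\tN$ be the universal cover of $N$. For $\alpha\in\pi_n(\tN)\cong\pi_n(N)$ set
\[e(\alpha)=\inf\{E(w):w\in C^0\cap W^{1,n}(S^n,\tN),\ [w]=\alpha\}.\]

\begin{definition}
A \emph{minimizing sphere} of class $\alpha$ is a map attaining $e(\alpha)$. A class $\alpha\neq0$ is \emph{indecomposable} if
\[e(\alpha)<\inf\{e(\beta)+e(\alpha-\beta):\beta\ne0,\alpha\}.\]
\end{definition}

Such conditions go back to Sacks--Uhlenbeck \cite{SU} and Duzaar--Kuwert \cite{DK}. Indecomposable classes exist whenever $\pi_n(N)\neq0$ (see Section \ref{sec-gen}). We first prove a criterion for blow-up.

\begin{theorem}\label{T1}
Suppose that $\alpha$ is indecomposable and that some point $p\in\tN$ lies on no minimizing sphere of class $\alpha$. Let $M$ be any closed Riemannian $n$-manifold, $v_0:M\to N$ a smooth map, $U\subset M$ a nonempty open set, and $T>0$. Then there is a smooth map $u_0$, homotopic to $v_0$ and equal to $v_0$ outside $U$, such that $T_{\max}\le T$ for all smooth maps in a $C^0\cap W^{1,n}$-neighborhood of $u_0$.
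\end{theorem}

The initial map carries a small bubble joined to $p$ by a long neck of little energy, as in \cite{DK,CL,LY,CH}. The difficulty in localizing the argument is that for $n\ge3$ a small bubble can move a long way at almost no cost in $L^2$. We show that the distance from $u$ to $p$, suitably truncated, satisfies a H\"older estimate which does not depend on the size of the bubble. A De Giorgi iteration then prevents the bubble from escaping.

The criterion leads to our main result.

\begin{theorem}\label{T2}
Let $N$ be a closed manifold with $\pi_n(N)\ne0$.

\textbf{(i)} If $\dim N>n$, then the conclusion of Theorem \ref{T1} holds for a set of smooth metrics on $N$ which is $C^0$-open, and $C^\infty$-dense in every conformal class.

\textbf{(ii)} If some element of $\pi_n(N)$ has an infinite orbit under $\pi_1(N)$, then it holds for every metric on $N$. This applies to $N=X\#Y$ whenever $\dim N>n$, $\pi_n(X)\ne0$ and $\pi_1(Y)$ is infinite.
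\end{theorem}

The theorem of Cheung--Hong follows from (ii) with $Y=T^m$ and $M=S^n$. Part (i) applies to $X$ itself, which may be simply connected.

The round sphere is covered by minimizing spheres, so it needs another argument. We call a map from a ball to $S^n$ \emph{equivariant} if it has the form
\begin{equation}\label{equi}
u(x)=\Big(\frac x{|x|}\sin\vartheta(|x|),\ \cos\vartheta(|x|)\Big),\qquad\vartheta\ \text{continuous},\quad\vartheta(0)=0 .
\end{equation}

\begin{theorem}\label{T3}
\textbf{(i)} Let $u_0$ be a Lipschitz equivariant map from the closed unit ball of $\R^n$ to $S^n$ with $|\vartheta(1)|>\pi$. Then for some $T<\infty$ the flow with initial and boundary values $u_0$ has no regular solution on $[0,T]$.

\textbf{(ii)} Suppose that $N$ admits a totally geodesic isometric immersion of a round $n$-sphere, and that the open set $U\subset M$ contains a rotationally symmetric geodesic ball. Then for every smooth $v_0:M\to N$ and $T>0$ there is a smooth $u_0$, homotopic to $v_0$ and equal to $v_0$ outside $U$, with $T_{\max}(u_0)\le T$.
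\end{theorem}

In particular, for every $n\geq3$ the flow $S^n\to S^n$ blows up in every degree. The constant $\pi$ in (i) is optimal, because the stationary solutions $\vartheta=2\arctan(r/\lambda)$ realize all boundary angles in $(0,\pi)$. Like \cite{CDY,CCCL}, we use a subsolution. We obtain it by prescribing the first integral of the stationary equation, which works in all dimensions.

Section 2 collects basic estimates. In Section 3 we prove a no-neck estimate and deduce the H\"older estimate near $p$. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. The closing remark states what remains open.

\section{Some estimates for the $n$-harmonic map flow}

\begin{lem}\label{energy}
A regular solution on $M\times[0,T]$ satisfies
\[E(u(t))+\int_0^t\!\!\int_M|\partial_tu|^2=E(u(0)).\]
It is determined by its initial values. On a ball, a regular solution is determined by its initial and boundary values.
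\end{lem}

\begin{proof}
The functional $E$ is convex and lower semicontinuous on $L^2(M,\R^L)$. Its subgradient $-\Delta_nu$ and $\partial_tu$ lie in $L^2(M\times[0,T])$. By the chain rule \cite[Lemme 3.3]{Br}, $E(u(t))$ is absolutely continuous with derivative $-\int\Delta_nu\cdot\partial_tu=-\int|\partial_tu|^2$.

For two solutions $u,v$, the component of $u-v$ normal to $N$ at $u$ or at $v$ is $O(|u-v|^2)$. Since $-\Delta_n$ is monotone,
\[\frac d{dt}\int|u-v|^2\le C(\|\nabla u\|_\infty^n+\|\nabla v\|_\infty^n)\int|u-v|^2.\qedhere\]
\end{proof}

In local statements, $B_r(x)$ is a Euclidean ball, $B_r=B_r(0)$, and $\frac12g_0\le g\le2g_0$, where $g_0$ is the Euclidean metric. We write $d$ for the distance on $\tN$ and $D_r(q)$ for its closed balls. Oscillations are measured with $d$. In linear expressions, a map into $\tN$ is identified with its projection to $N\subset\R^L$. Fix $\iota>0$ below the injectivity radius and so small that on every $D_\iota(q)$ this projection is $2$-bi-Lipschitz and
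\begin{equation}\label{hess}
\operatorname{Hess}d(\cdot,q)^2\ge h .
\end{equation}

An \emph{approximate map} is a Lipschitz map into $\tN$ with $\tau(u)\in L^2$. Almost every time slice of a regular solution lifts to one on a ball. The quantity
\[\mathcal E(u;B_r(x))=E(u;B_r(x))+r^{n/2}\|\tau(u)\|_{L^2(B_r(x))}\]
is invariant under scaling. The next two lemmas are standard in nature (compare \cite{SU,WW,CH}).

\begin{lem}\label{holder}
There are $\eta\in(0,\iota)$, $\nu\in(0,\frac12)$ and $C$ such that every approximate map with $\osc_{B_{2r}(x)}u\le\eta$ satisfies
\[d(u(y),u(z))\le C\Big(\frac{|y-z|}r\Big)^{\nu}\mathcal E(u;B_{2r}(x))^{1/n},\qquad y,z\in B_r(x).\]
\end{lem}

\begin{proof}
Let $B_{2\rho}(y)\subset B_{2r}(x)$ and $I(\rho)=E(u;B_\rho(y))$. Test the definition of $\tau(u)$ with $\phi^n(u-\bar u)$, where $\phi$ is a cut-off function between $B_\rho(y)$ and $B_{2\rho}(y)$ and $\bar u$ is the mean of $u$ on the annulus between them. For small $\eta$ the term containing $A$ is absorbed, and the Poincar\'e inequality gives
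\[I(\rho)\le C\big(I(2\rho)-I(\rho)\big)+C\rho^{n/2}\|\tau(u)\|_{L^2}.\]
Thus $I(\rho)\le\theta I(2\rho)+C\rho^{n/2}\|\tau(u)\|_{L^2}$ with $\theta<1$. Iterate and apply Morrey's Dirichlet growth theorem.
\end{proof}

\begin{lem}\label{bubble}
\textbf{(i)} Let $u_i$ be approximate maps on a ball $B$, for metrics $g_i$, with $\mathcal E(u_i;B)$ bounded. Suppose that they are not equicontinuous on some compact $K\subset B$. Then, along a subsequence, there are $y_i\in B$, $\lambda_i\to0$ and deck transformations $\gamma_i$ such that $\gamma_iu_i(y_i+\lambda_i\,\cdot)$ converges locally uniformly on $\R^n$ to a nonconstant map.

\textbf{(ii)} There is $\e_0>0$ such that an approximate map with $\mathcal E(u;B_{4r}(x))\le\e_0$ satisfies $\osc_{B_r(x)}u\le C\mathcal E(u;B_{4r}(x))^{1/n}$.
\end{lem}

\begin{proof}
(i) Let $4r_0=\dist(K,\partial B)$ and
\[r_i(y)=\sup\{r\le r_0:\osc_{B_r(y)}u_i\le\eta\}.\]
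This function is positive and continuous. By Lemma \ref{holder}, $r_i(x_i)\to0$ along a subsequence for some $x_i\in K$. Let $y_i$ maximize $(r_0-|y-x_i|)/r_i(y)$ on $\bar B_{r_0}(x_i)$, let $R_i\to\infty$ be the maximum, and put $\lambda_i=r_i(y_i)$. Then $\lambda_i\to0$ and $r_i\ge\lambda_i/2$ on $B_{\lambda_iR_i/2}(y_i)$. So the rescaled maps have oscillation exactly $\eta$ on $B_1$, and at most $\eta$ on each ball of radius $\frac12$ centered in $B_{R_i/2}$. Choose $\gamma_i$ so that $\gamma_iu_i(y_i)$ is bounded, and use Lemma \ref{holder} and the Arzel\`a--Ascoli theorem.

(ii) We may take $r=1$ and $x=0$. If $\mathcal E(u_i;B_4)\to0$, then all limits, rescaled or not, have zero energy and are constant. By (i) the $u_i$ are equicontinuous on $\bar B_2$, and so $\osc_{B_2}u_i\to0$. Hence Lemma \ref{holder} applies if $\e_0$ is small.
\end{proof}

\section{No neck estimate and minimizing spheres}

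\subsection{Oscillation on a neck}
The following lemma is a quantitative form of the no-neck theorem of Cheung--Hong \cite{CH}. The scheme of the proof comes from \cite{QT,WW,CH}.

\begin{lem}\label{neck}
For each $\Lambda$ there are $\e_1,C>0$ with the following property. Let $\e\le\e_1$, $0<\rho<\frac1{16}$ and $\|g-g_0\|_{C^1(B_1)}\le\e$. If $u$ is an approximate map with
\[E(u;B_1)\le\Lambda,\qquad E(u;B_1\setminus B_\rho)\le\e,\qquad\|\tau(u)\|_{L^2(B_1)}\le\e,\]
then $\osc_{B_{1/2}\setminus B_{4\rho}}u\le C\e^{1/n}$.
\end{lem}

\begin{proof}
Let $J$ be the largest integer with $2^{-J-1}\ge\rho$. For $0\le j\le J$ put $P_j=\{2^{-j-1}\le|x|\le2^{-j}\}$ and $a_j=E(u;P_j)$. Lemma \ref{bubble}(ii) gives
\begin{equation}\label{oscP}
\osc_{P_j}u\le C(a_{j-1}+a_j+a_{j+1}+2^{-j}\e)^{1/n}\le C\e^{1/n},\qquad1\le j\le J-1 .
\end{equation}

Let $Z$ be a smooth vector field with compact support and flow $\Phi_s$. By convexity,
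\[E(u\circ\Phi_s)-E(u)\ge-\int\Delta_nu\cdot(u\circ\Phi_s-u).\]
Both sides vanish and are differentiable at $s=0$, the left one by a change of variables. So their derivatives agree:
\[\int\Big(|\nabla u|^{n-2}\nabla_ku\cdot\nabla_lu-\frac1n|\nabla u|^ng_{kl}\Big)\nabla^kZ^l=-\int\tau(u)\cdot\nabla_Zu .\]
The tensor in parentheses is trace free. Take $Z=\phi(|x|)x$ and let $\phi$ tend to the characteristic function of $[0,r]$. With Euclidean norms and $I(r)=\int_{\partial B_r}|\nabla u|^n$, we obtain for almost every $r$
\[\int_{\partial B_r}|\nabla u|^{n-2}|\partial_ru|^2\le\Big(\frac1n+C\e\Big)I(r)+C\e .\]
Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$. The inequalities of Jensen and H\"older give $\int_{\partial B_r}|\nabla u|^{n-2}|\bar u'|^2\le I(r)$. Using $\partial_ru\cdot\bar u'\le\frac12|\partial_ru|^2+\frac12|\bar u'|^2$, we find
\begin{equation}\label{coer}
\int_{\partial B_r}|\nabla u|^{n-2}\nabla u\cdot\nabla(u-\bar u)\ge\Big(\frac12-\frac1{2n}-C\e\Big)I(r)-C\e .
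\end{equation}
The same holds for the metric $g$, with a larger $C$.

For $2\le j\le k\le J-2$, take a radial cut-off function $\psi$ equal to $1$ on $P_j\cup\dots\cup P_k$, supported in $P_{j-1}\cup\dots\cup P_{k+1}$, with $|\nabla\psi|\le C/|x|$. Test the definition of $\tau(u)$ with $\psi(u-\bar u)$. By \eqref{oscP} and \eqref{coer}, the term containing $A$ is absorbed. The Poincar\'e inequality on spheres controls the term containing $\nabla\psi$. Hence
\[a_j+\dots+a_k\le C(a_{j-1}+a_{k+1})+C2^{-j}\e .\]
Now fix $j$, and put $m=\min\{j,J-j\}$ and $S_k=\sum_{|l-j|\le k}a_l$. For $k\le m-2$ we have shown that $S_k\le\theta S_{k+1}+C2^{k-j}\e$ with $\theta<1$. Iterating $\lfloor m/2\rfloor$ times yields $a_j\le C\e(\theta^{m/2}+2^{-m/2})$. Insert this in \eqref{oscP} and sum over $j$.
\end{proof}

\subsection{Minimizing spheres in the covering space}
If $w\in C^0\cap W^{1,n}(S^n,N)$ has small energy, then by the Poincar\'e inequality its averages over geodesic balls of all radii stay close to $N$. Projecting them to $N$ gives a null-homotopy. Therefore
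\[e_*:=\inf_{\alpha\ne0}e(\alpha)>0 .\]

For $0<\delta\le\iota/4$, let $\Pi_{q,\delta}:\tN\to\tN$ move each point at distance $r\le\iota$ from $q$ radially to distance $\iota(r-\delta)_+/(\iota-\delta)$, and fix all other points. This map collapses $D_\delta(q)$ to $q$, moves points by at most $\delta$, and is $(1+C\delta)$-Lipschitz by \eqref{hess}.

Let $B$ be a round ball in $S^n=\R^n\cup\{\infty\}$, and let $w\in C^0\cap W^{1,n}(\bar B,\tN)$ satisfy $w(\partial B)\subset D_\delta(q)$. Capping off $w$ inside $D_\iota(q)$ defines a class $[w;B]\in\pi_n(\tN)$. It does not change under homotopies which keep $\partial B$ in $D_\delta(q)$. It is represented by $\Pi_{q,\delta}\circ w$ extended by $q$, so
\begin{equation}\label{cut}
E(w;B)\ge(1-C\delta)\,e([w;B]).
\end{equation}

\begin{lem}\label{dich}
Let $\alpha$ be indecomposable and $\e>0$ sufficiently small. Suppose that $w\in C^0\cap W^{1,n}(S^n,\tN)$ has class $\alpha$, that $E(w)\le e(\alpha)+\e$, and that $\osc_{\partial B}w\le\e$. Then $w$ has class $\alpha$ on one of the balls $B$, $S^n\setminus\bar B$, and energy at most $C\e$ on the other.
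\end{lem}

\begin{proof}
The two classes are $\beta$ and $\alpha-\beta$, and $e(\beta)+e(\alpha-\beta)\le e(\alpha)+C\e$ by \eqref{cut}. Hence $\beta\in\{0,\alpha\}$. Apply \eqref{cut} to the ball of class $\alpha$.
\end{proof}

To find suitable balls we use the Sobolev inequality on $S^{n-1}$. It provides, for each $r$, a radius $r'\in(r,2r)$ with
\begin{equation}\label{good}
\Big(\osc_{\partial B_{r'}}w\Big)^n\le Cr\int_{\partial B_{r'}}|\nabla w|^n\le CE(w;B_{2r}\setminus B_r).
\end{equation}

\begin{lem}\label{compact}
\textbf{(i)} The image of a minimizing sphere has finite $n$-dimensional Hausdorff measure.

\textbf{(ii)} Let $\alpha$ be indecomposable for $h$, let $h_i\to h$ in $C^0$, and let $\omega_i$ be minimizing spheres of class $\alpha$ for $h_i$. After composition with orientation-preserving M\"obius transformations, a subsequence of $\omega_i$ is equicontinuous.
\end{lem}

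\begin{proof}
In this proof, balls are geodesic balls of $S^n$ of radius at most $1$. Let $\omega$ be minimizing for a metric between $h/2$ and $2h$, and suppose that $E(\omega;B_{2r})$ is below a small constant $\e_2$. With $r'$ as in \eqref{good}, the cone over $\omega|_{\partial B_{r'}}$ in normal coordinates has energy at most $CE(\omega;B_{2r}\setminus B_r)$. Together with $\omega|_{B_{r'}}$ it forms a sphere of energy less than $e_*$, so it is an admissible competitor. Thus $E(\omega;B_r)\le CE(\omega;B_{2r}\setminus B_r)$. As in Lemma \ref{holder},
\begin{equation}\label{minH}
\osc_{B_\rho}\omega\le C(\rho/r)^{\nu'}E(\omega;B_{2r})^{1/n}\qquad(\rho\le r)
\end{equation}
for some $\nu'>0$. Covering $S^n$ by small balls with bounded overlap proves (i).

By Hersch's lemma \cite{He}, a finite measure on $S^n$ without atoms can be moved by a M\"obius transformation so that its barycenter in $\R^{n+1}$ is $0$. We do this for the energy measures of $\omega_i$. A subsequence converges to a measure $\mathfrak m$ of mass $e(\alpha)$ and barycenter $0$.

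Suppose that $\mathfrak m$ has an atom. For balls centered at the atom, $\mathfrak m(\bar B_{2r}\setminus B_r)\to0$ as $r\to0$. Given a small $\e$, it follows from \eqref{good} and Lemma \ref{dich} that $\mathfrak m(S^n\setminus\bar B_{2r})\le C\e$ for all small $r$. Then $\mathfrak m$ is a point mass, and its barycenter is not $0$. So there are no atoms, and \eqref{minH} holds with one radius $r$ at all points, for all large $i$.
\end{proof}

\subsection{A H\"older estimate near an omitted point}

\begin{prop}\label{key}
Let $\alpha$ and $p$ be as in Theorem \ref{T1}. There are $\delta\in(0,\min\{1,\iota/4\})$ and $C_0$ with the following property. Suppose that $\|g-g_0\|_{C^1(B_4)}\le\delta$, and that $u$ is an approximate map on $B_4$ with
\[E(u;B_4)\le e(\alpha)+\delta,\qquad u(\partial B_2)\subset D_\delta(p),\qquad[u;B_2]=\alpha .\]
Put $d_u=\min\{d(u,p),\delta\}$ and $\mu=1+\|\tau(u)\|_{L^2(B_4)}^2$. Then for all $x,y\in B_3$
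\begin{equation}\label{H}
|d_u(x)-d_u(y)|\le C_0\big(\mu^{1/n}|x-y|\big)^\nu .
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma=\delta\mu^{-1/n}$. We claim that, for small $\delta$,
\[\osc_{B_\sigma(x)}u\le\eta\qquad\text{whenever }x\in B_3\text{ and }d_u(x)<\delta .\]
Given the claim, Lemma \ref{holder} yields \eqref{H} for $|x-y|<\sigma/2$, and the remaining case is trivial.

Suppose that the claim fails for $\delta_i\to0$, with data $g_i,u_i,x_i,\sigma_i$. We will construct a minimizing sphere of class $\alpha$ through $p$.

\emph{Step 1: a bubble.} The maps $u_i(x_i+\sigma_i\,\cdot)$ have oscillation at least $\eta$ on $B_1$. Either they are equicontinuous on all compact sets, or Lemma \ref{bubble}(i) applies on some ball. In both cases we obtain, along a subsequence, points $\xi_i$ with $|\xi_i-x_i|=O(\sigma_i)$, radii $r_i\le\sigma_i$ and deck transformations $\gamma_i$ such that
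\[\gamma_iu_i(\xi_i+r_i\,\cdot)\to\omega\quad\text{locally uniformly on }\R^n,\qquad0<E(\omega)\le e(\alpha).\]

\emph{Step 2: closing up.} Define $w_i=\Pi_{p,\delta_i}\circ u_i$ on $B_2$ and $w_i=p$ on the rest of $S^n$. Then $[w_i]=\alpha$, so $E(w_i)\ge e(\alpha)$. Also $|\nabla w_i|\le(1+o(1))|\nabla u_i|$ pointwise. Consequently
\begin{equation}\label{L1}
E(w_i)\to e(\alpha),\qquad\int_{B_4}\big||\nabla u_i|^n-|\nabla w_i|^n\big|\to0 .
\end{equation}
The function $\zeta_i=(d(u_i,w_i)-\delta_i)_+$ vanishes on $\bar B_2$ and equals $(d(u_i,p)-\delta_i)_+$ elsewhere. So the functions $\zeta_i(\xi_i+r_i\,\cdot)$ are locally equicontinuous, and their gradients tend to $0$ in $L^n$ by \eqref{L1}. They have zeros in a fixed ball, because $E(\omega)>0$ while $E(u_i;B_4\setminus B_2)\to0$. Hence they tend to $0$ locally uniformly. It follows that $\gamma_iw_i(\xi_i+r_i\,\cdot)$ also converges to $\omega$.

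\emph{Step 3: the neck.} Given a small $\e>0$, use \eqref{good} to choose $R>1/\e$ with $\osc_{\partial B_R}\omega<\e$. The energy $E(\omega;B_R)$ is bounded below independently of $\e$. Lemma \ref{dich} for $w_i$ and \eqref{L1} therefore give, for large $i$,
\begin{equation}\label{class}
[\omega;B_R]=\gamma_i\alpha,\qquad E(u_i;B_4\setminus B_{Rr_i}(\xi_i))\le C\e .
\end{equation}
Fix any $R'>16R$ so large that $x_i\in B_{R'\sigma_i/2}(\xi_i)$. Since $\sigma_i^{n/2}\|\tau(u_i)\|_{L^2}\to0$, Lemma \ref{neck} applies on $B_{R'\sigma_i}(\xi_i)$ after rescaling. For large $i$, the oscillation of $u_i$ on
\[\{4Rr_i\le|x-\xi_i|<R'\sigma_i/2\}\]
is thus at most $C\e^{1/n}$. As $R'$ is arbitrary, we conclude that
\[\osc_{\R^n\setminus B_{4R}}\omega\le C\e^{1/n},\qquad\limsup_{i\to\infty}\dist\big(\gamma_iu_i(x_i),\omega(\R^n)\big)\le C\e^{1/n}.\]

Let $\e\to0$. Then $\omega$ extends to a map in $C^0\cap W^{1,n}(S^n,\tN)$. Since $u_i(x_i)\to p$, we have $\dist(\gamma_ip,\omega(S^n))\to0$. The deck group acts properly, so $\gamma_i=\gamma$ along a subsequence. By \eqref{class}, $\gamma^{-1}\omega$ has class $\alpha$. It has energy at most $e(\alpha)$ and passes through $p$, contrary to the hypothesis.
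\end{proof}

\section{Finite-time blow-up for general targets}

\subsection{Confinement of the bubble}
The next lemma is modeled on the finite speed of propagation for degenerate parabolic equations (see \cite{DiB}). It allows $u$ to leave every convex neighborhood of $p$, and it requires no smallness of the energy.

\begin{lem}\label{confine}
Let $K\subset\Omega\subset B_4$ with $K$ compact and $\Omega$ open, and let $0<\delta\le\iota$ and $C_0,\Lambda>0$. There is $T_0>0$, depending only on these data and $N$, with the following property. Let $u:B_4\times[0,T]\to\tN$ be a lift of a regular solution, where $T\le T_0$, and let $\mu(t)=1+\|\partial_tu(t)\|^2_{L^2(B_4)}$. Assume that $\int_0^T\mu\le\Lambda$ and that, for some $p\in\tN$, \eqref{H} holds on $\Omega$ for almost every $t$. If $0\le\ell\le\delta/2$ and $d(u,p)\le\ell$ on $\Omega\times\{0\}$, then $d(u,p)\le\ell$ on $K\times[0,T]$.
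\end{lem}

\begin{proof}
Put $f=(d_u^2-\ell^2)_+$, so that $|\partial_tf|\le C|\partial_tu|$ and $f=0$ on $\Omega\times\{0\}$. With $2r_0=\dist(K,\partial\Omega)$, let
\[\Omega_k=\{x:\dist(x,K)<(1+2^{-k})r_0\},\qquad y_k(t)=\int_{\Omega_k}f^2 .\]
Choose cut-off functions $\phi_k$, equal to $1$ on $\Omega_{k+1}$, with $|\nabla\phi_k|\le C2^k$ and with support in $\Omega_k$ at distance at least $c2^{-k}$ from $\partial\Omega_k$.

Let $F$ be the maximum of $f(\cdot,t)$ on the support of $\phi_k$. By \eqref{H}, $f\ge F/2$ on a ball in $\Omega_k$ of radius $cF^{1/\nu}\min\{\mu^{-1/n},2^{-k}\}$. Therefore
\begin{equation}\label{sup}
F^{2+n/\nu}\le C(\mu+2^{kn})y_k .
\end{equation}
Set $\kappa=(\frac n2-1)/(2+\frac n\nu)$, which lies in $(0,1)$ because $n\ge3$. We claim that there are $c_0\in(0,1)$ and $C_1$ such that, for almost every $t$ with $2^{kn}y_k(t)\le c_0$,
\begin{equation}\label{ode}
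\frac d{dt}\int\phi_k^nf^2\le C_1\mu\,y_k\,(1+4^{kn}y_k^\kappa).
\end{equation}

First suppose that $F=\delta^2-\ell^2$. For small $c_0$, \eqref{sup} gives $\mu y_k\ge c$. By the Cauchy--Schwarz inequality, the left side of \eqref{ode} is then at most $C(\mu y_k)^{1/2}\le C\mu y_k$.

Otherwise $d(u,p)<\delta$ on the support of $\phi_k$. Test \eqref{flow} with $\phi_k^nf$ times the gradient of $d(\cdot,p)^2$ at $u$. By \eqref{hess} and two applications of Young's inequality,
\begin{align*}
\frac12\frac d{dt}\int\phi_k^nf^2
&\le-\int|\nabla u|^{n-2}\big(\phi_k^nf|\nabla u|^2+\phi_k^n|\nabla f|^2+n\phi_k^{n-1}f\,\nabla\phi_k\cdot\nabla f\big)\\
&\le\int f\big(-\phi_k^n|\nabla u|^n+C\phi_k^{n-2}|\nabla u|^{n-2}f|\nabla\phi_k|^2\big)\\
&\le C\int f^{1+n/2}|\nabla\phi_k|^n\le C2^{kn}F^{n/2-1}y_k .
\end{align*}
By \eqref{sup}, this is at most $C4^{kn}\mu y_k^{1+\kappa}$. This proves \eqref{ode}.

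Let $\theta=4^{-n/\kappa}$, $b=2C_1/\theta$, $m(t)=\int_0^t\mu$ and $V=\sup_ty_0(t)$. We have $V\le C\Lambda T$, so we may choose $T_0$ such that $Ve^{b\Lambda}\le c_0$. We show by induction that
\[y_k(t)\le V\theta^ke^{bm(t)}\qquad\text{on }[0,T].\]
This is clear for $k=0$. If it holds for $k$, then $2^{kn}y_k\le c_0$ and $4^{kn}y_k^\kappa\le1$, so \eqref{ode} gives
\[y_{k+1}(t)\le2C_1V\theta^k\int_0^t\mu e^{bm}\le V\theta^{k+1}e^{bm(t)} .\]
Letting $k\to\infty$ shows that $f$ vanishes near $K$ at all times.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\delta$ and $C_0$ be given by Proposition \ref{key}, and let $\bar p\in N$ be the projection of $p$. Multiplying $g$ by a constant preserves $E$ and rescales time. So we may assume that $U$ contains a normal coordinate ball $B_8$ on which $\frac12g_0\le g\le2g_0$ and $\|g-g_0\|_{C^1}\le\delta$.

\emph{Step 1: the initial maps.} There is a smooth $w:\R^n\to\tN$ of class $\alpha$, equal to $p$ outside $B_1$, with Euclidean energy less than $e(\alpha)+\delta/4$. To see this, take an almost minimizing map, with value $q$ at $\infty$. After composing with $\Pi_{q,\e}$, smoothing and dilating, it equals $q$ outside $B_{\rho^2}$. On $B_\rho\setminus B_{\rho^2}$, run through a fixed smooth path from $q$ to $p$ as a function of $\log|x|/\log\rho$. This adds energy $O(|\log\rho|^{1-n})$, which tends to $0$ with $\rho$.

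Deform $v_0$ inside $B_8$ so that it equals $\bar p$ on $B_7$, and insert a representative of $-\alpha$, based at $p$, in a small ball in $B_7\setminus\bar B_4$. Call the resulting smooth map $v$. Let $u^\lambda$ be the projection of $w(\cdot/\lambda)$ on $B_4$, and $v$ elsewhere. Then $u^\lambda$ is homotopic to $v_0$. For each $s>0$, the following conditions on $u_0$ are open in $C^0\cap W^{1,n}$, and $u^\lambda$ satisfies them when $\lambda$ is small:
\begin{itemize}
\item[(a)] $E(u_0)<E(v)+e(\alpha)+\delta/2$;
\item[(b)] $\|u_0-v\|_{L^2}^2<s$;
\item[(c)] $u_0|_{B_4}$ has a lift $\tilde u_0$ with $d(\tilde u_0,p)<\delta/2$ on $\bar B_3\setminus B_1$ and $[\tilde u_0;B_2]=\alpha$.
\end{itemize}
We may assume that $T\le1$ is small, depending on $v$. Let $s<T$, and suppose that $u$ is a regular solution on $[0,T]$ whose initial value satisfies (a)--(c). We will reach a contradiction for small $s$.

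\emph{Step 2: the bubble stays in $B_2$.} Put $\Lambda=E(v)+e(\alpha)+2$ and define $\mu(t)$ as in Lemma \ref{confine}. By Lemma \ref{energy},
\begin{equation}\label{L2}
\int_0^T\mu\le\Lambda,\qquad\|u(t)-v\|_{L^2}^2\le2s+2\Lambda t .
\end{equation}
The energy is lower semicontinuous in $L^2$, and $v$ is constant on $B_4$. So for small $T$ we have $E(u(t);M\setminus B_4)\ge E(v)-\delta/2$, and by (a)
\[E(u(t);B_4)\le e(\alpha)+\delta\qquad(0\le t\le T).\]

Let $\tilde u$ be the lift on $B_4\times[0,T]$ which extends $\tilde u_0$. Let $T_1\le T$ be maximal such that $d(\tilde u,p)\le\delta$ on $\partial B_2\times[0,T_1]$. For $t\le T_1$ we have $[\tilde u(t);B_2]=\alpha$, so Proposition \ref{key} gives \eqref{H} for almost every such $t$. Apply Lemma \ref{confine} with $\Omega=B_3\setminus\bar B_1$, $K=\partial B_2$ and $\ell=\delta/2$. If $T\le T_0$, it yields $d(\tilde u,p)\le\delta/2$ on $\partial B_2\times[0,T_1]$. Hence $T_1=T$.

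\emph{Step 3: too much energy is dissipated.} Since $\alpha\ne0$, the set $\tilde u(B_2,t)$ is never contained in $D_\delta(p)$. So $d(\tilde u(\cdot,t),p)=\delta/2$ at some point of $\bar B_2$. By \eqref{H}, for almost every $t$ this distance lies in $[\delta/4,3\delta/4]$ on a ball of volume at least $c/\mu(t)$. On that ball $|u-v|=|u-\bar p|\ge\delta/8$. Thus \eqref{L2} gives $\mu(t)\ge c/t$ for almost every $t\in[s,T]$, with $c>0$ independent of $s$. It follows that
\[\Lambda\ge\int_s^T\mu\ge c\log\frac Ts ,\]
which is false for small $s$.\qed

\subsection{Proof of Theorem \ref{T2}}\label{sec-gen}
Every proper subgroup $H\subset\pi_n(\tN)$ omits an indecomposable class. Indeed, let $e_H=\inf_{\beta\notin H}e(\beta)$ and choose $\alpha\notin H$ with $e(\alpha)<e_H+e_*$. If $\beta\ne0,\alpha$, then $\beta$ and $\alpha-\beta$ are nonzero and one of them lies outside $H$. So $e(\beta)+e(\alpha-\beta)\ge e_H+e_*$.

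\smallskip
(i) Let $\mathcal G$ be the set of metrics for which some pair $(\alpha,p)$ satisfies the hypothesis of Theorem \ref{T1}.

To prove openness, let $h\in\mathcal G$ with pair $(\alpha,p)$, and let $h_i\to h$ in $C^0$. The ratio $e_{h_i}(\beta)/e_h(\beta)$ tends to $1$ uniformly in $\beta\neq0$, so $\alpha$ is indecomposable for $h_i$ when $i$ is large. If $h_i\notin\mathcal G$ for all $i$, there are $h_i$-minimizing spheres of class $\alpha$ through $p$. By Lemma \ref{compact}(ii) we may assume that they converge uniformly. The limit is an $h$-minimizing sphere of class $\alpha$ through $p$, a contradiction.

To prove density, take any $h$ and an indecomposable $\alpha$. If $\alpha$ has no minimizing sphere, then $h\in\mathcal G$. Otherwise let $\omega$ be one. As $\dim N>n$, Lemma \ref{compact}(i) provides a smooth function $\chi\ge0$ on $N$, not identically zero, which vanishes on the projection of $\omega(S^n)$. Lift $\chi$ to $\tN$, choose $p$ with $\chi(p)>0$, and set
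\[h_s=(1+s\chi)h,\qquad s>0 .\]
(Such penalizations are a familiar way to select minimizers; compare \cite{Ma}.) Then $e_{h_s}\ge e_h$, with equality at $\alpha$, so $\alpha$ is indecomposable for $h_s$. An $h_s$-minimizing sphere $\omega'$ of class $\alpha$ must satisfy $\chi(\omega')|\nabla\omega'|=0$ almost everywhere. Hence it is locally constant on $\{\chi(\omega')>0\}$, and $\omega'^{-1}(p)$ is open and closed. This set is empty because $\alpha\ne0$. Thus $h_s\in\mathcal G$ for every $s>0$.

\smallskip
(ii) The classes with finite orbit form a proper subgroup, so some indecomposable $\alpha$ has an infinite orbit. Choose deck transformations $\gamma_i$ for which the classes $\gamma_i\alpha$ are distinct. Suppose that each $\gamma_i^{-1}q$, for a fixed $q\in\tN$, lies on a minimizing sphere $\omega_i$ of class $\alpha$. The maps $\gamma_i\omega_i$ all pass through $q$. By Lemma \ref{compact}(ii), after reparametrization a subsequence converges uniformly. Its terms are eventually homotopic, a contradiction. So Theorem \ref{T1} applies.

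Finally let $N=X\#Y$. Since $\dim X>n$, there is an essential map $w:S^n\to X$ which misses the ball used to form the connected sum. The universal cover of $Y$ induces a cover $\hat N$ of $N$ with infinitely many summands $X$, each containing a lift of $w$. The collapse of $\hat N$ onto one summand sends the lift in that summand to an essential map, and the other lifts to constants. So the lifts are pairwise non-homotopic, and $[w]$ has an infinite orbit.\qed

\section{Finite-time blow-up for the round sphere}

Let $g=\psi(|x|)^2g_0$ be a smooth metric on $\bar B_1$. For maps of the form \eqref{equi}, in the variable $s=\log r\le0$, the flow \eqref{flow} becomes
\begin{equation}\label{red}
m(s)\vartheta_t=\mathcal L\vartheta:=\big(Q^{\frac{n-2}2}\vartheta_s\big)_s-(n-1)Q^{\frac{n-2}2}\sin\vartheta\cos\vartheta ,
\end{equation}
where $Q=\vartheta_s^2+(n-1)\sin^2\vartheta$ and $m(s)=\psi(e^s)^ne^{ns}$. A regular solution satisfies $|\vartheta|+|\vartheta_s|\le Ce^s$. For $C^2$ functions we have the identity
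\begin{equation}\label{ham}
\vartheta_s\,\mathcal L\vartheta=\frac{n-1}n\,\partial_sF(\vartheta_s,\vartheta),
\end{equation}
where
\[F(P,y)=\big(P^2+(n-1)\sin^2y\big)^{\frac{n-2}2}(P^2-\sin^2y).\]

\subsection{A family of subsolutions}

\begin{lem}\label{sub}
Let $\pi<b<\frac{3\pi}2$. There is a $C^2$ function $\Psi(s,a)\in(0,b]$, defined for $s\le0$ and $a>0$, with the following properties.
\begin{itemize}
\item[(a)] For each $a_0$ there is $c_1>0$ such that $-c_1m\Psi_a\le\mathcal L\Psi$ for $a\le a_0$.
\item[(b)] $\liminf_{a\to0}\Psi(s,a)\ge\pi+ce^s$ for some $c>0$.
\item[(c)] $\Psi\le\pi+2(b-\pi)e^s$. Also $\Psi+|\Psi_s|+|\Psi_a|\le C(a)e^s$, with $C(a)$ locally bounded.
\item[(d)] For each $s_0<0$, $\ \sup_{s\le s_0}e^{-s}\Psi(s,a)\to0$ as $a\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
For $0<y\le b$ write $z=y-\pi$ and set
\[G(y,a)=a^ny^{n+1}+z_+^{n+1}.\]
For $P\ge|\sin y|$ we have $F_P\ge2P^{n-1}$ and $F\asymp P^{n-1}(P-|\sin y|)$, where $\asymp$ means comparability up to constants. So $F(P,y)=G(y,a)$ has a unique solution $P=P(y,a)>|\sin y|$. It is $C^2$, and
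\begin{equation}\label{P}
P\asymp|\sin y|+G^{1/n},\qquad P\le|\sin y|+\frac{CG}{P^{n-1}},\qquad0\le P_a\le\frac{Ca^{n-1}y^{n+1}}{P^{n-1}} .
\end{equation}
The function
\[\Sigma(y,a)=-\int_y^b\frac{dy'}{P(y',a)}\]
is an increasing bijection from $(0,b]$ to $(-\infty,0]$. Let $\Psi(\cdot,a)$ be its inverse. At $y=\Psi(s,a)$ we have, using \eqref{ham},
\begin{equation}\label{LPsi}
\Psi_s=P,\qquad-\Psi_a=P\Sigma_a,\qquad\mathcal L\Psi=\frac{n-1}nG_y\ge a^ny^n+z_+^n .
\end{equation}

Let $a\le a_0$, allow constants to depend on $a_0$ and $b$, and put $\xi=|z|+a$. On $(0,\frac\pi2]$, \eqref{P} gives $P\asymp y$ and $P\le y+Cy^2$. On $[\frac\pi2,b]$ it gives $P\asymp\xi$ and $P\le\xi+Ca+C\xi^2$. Hence, on these two intervals respectively,
\[\frac1P\ge\frac1y-C,\qquad\frac1P\ge\frac1\xi-\frac{Ca}{\xi^2}-C .\]
The subtracted terms have bounded integrals. Moreover
\[0\le\Sigma_a=\int_y^b\frac{P_a}{P^2}\,dy'\le Ca^{n-1}\int_y^b\Big(\frac{y'}P\Big)^{n+1}dy' .\]
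Integration gives the following upper bounds, each up to a constant factor:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&e^\Sigma&P&\Sigma_a&e^{n\Sigma}P\Sigma_a\\\hline
\pi\le y\le b&\xi&\xi&a^{n-1}\xi^{-n}&a^{n-1}\xi\\
\frac\pi2\le y\le\pi&a^2/\xi&\xi&1/a&a^{2n-1}\xi^{1-n}\\
0<y\le\frac\pi2&a^2y&y&1/a&a^{2n-1}y^{n+1}
\end{array}\]
Each entry of the last column is at most $C(a^ny^n+z_+^n)$. By \eqref{LPsi}, this proves (a). The bounds for $e^\Sigma$ show that $e^s\le C\big((\Psi-\pi)_++a\big)$, which proves (b).

Since $\Psi_s\ge|\sin\Psi|$, the function $e^{-s}\tan\frac{\Psi-\pi}2$ is nondecreasing in $s$ where $\Psi>\pi$. This gives the first bound in (c). Likewise $e^{-s}\tan\frac\Psi2$ is nondecreasing where $\Psi<\pi$. This gives $\Psi\le C(a)e^s$, and the rest of (c) follows from \eqref{LPsi} and the table. Finally, $P\ge cay^{1+1/n}$ for all $a$, so $\Psi(s_0,a)\to0$ as $a\to\infty$. The second monotonicity then yields (d).
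\end{proof}

\begin{lem}\label{comp}
Let $a_0,c_1$ be as in Lemma \ref{sub}(a), let $0<a_1\le a_0$, and let $k\ge0$ be an integer. Suppose that $\vartheta$ is the angle of a regular equivariant solution on $\bar B_1\times[0,a_1/c_1]$, with $\vartheta\ge b$ at $r=1$. If $\vartheta\ge\Psi(\cdot,a_1)-k\pi$ at $t=0$, then for some $c>0$
\[\vartheta\ge-(k-1)\pi+cr\qquad\text{at }t=a_1/c_1,\quad0<r\le1 .\]
In particular, no such solution exists if $k=0$.
\end{lem}

\begin{proof}
By Lemma \ref{sub}(a), $\underline\vartheta=\Psi(s,a_1-c_1t)-k\pi$ is a subsolution of \eqref{red}. Work on a compact subinterval of $[0,a_1/c_1)$ and let $\zeta=(\underline\vartheta-\vartheta)_+$, which vanishes at $s=0$. On $\{\zeta>0\}$, both functions and their $s$-derivatives are $O(e^s)$. For $k=0$ this follows from Lemma \ref{sub}(c). For $k\ge1$ it holds because $s$ is bounded below on that set.

Equation \eqref{red} has the Lagrangian $\frac1n|V|^n$, where $V(y,P)=(P,\sqrt{n-1}\sin y)$. By convexity of $|\cdot|^n$, its Hessian in $(y,P)$ is at least
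\[|V|^{n-2}V\cdot D^2V\ge-|V|^n\,dy^2 .\]
On $\{\zeta>0\}$, we have $|V|^n\le Cm(s)$ along the segment from $(\vartheta,\vartheta_s)$ to $(\underline\vartheta,\underline\vartheta_s)$. Subtracting the equation from the inequality and testing with $\zeta$ therefore gives
\[\frac d{dt}\int_{-\infty}^0m\zeta^2\,ds\le C\int_{-\infty}^0m\zeta^2\,ds .\]
So $\zeta=0$. Let $t\to a_1/c_1$ and use Lemma \ref{sub}(b). For $k=0$, the conclusion contradicts $\vartheta=0$ at $r=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $O(n)$ act on $S^n$ through the first $n$ coordinates. A regular solution which commutes with this action, and is initially of the form \eqref{equi}, keeps that form. Indeed, $u(re_1,t)$ is fixed by $O(n-1)$ and so lies on a fixed great circle, and $u(0,t)$ is a pole.

\smallskip
(i) By symmetry we may assume that the boundary angle exceeds some $b\in(\pi,\frac{3\pi}2)$. Suppose that there is a regular solution for all time. By uniqueness it is equivariant. Consider the statement
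\begin{equation}\tag{$*_k$}
\vartheta\ge-k\pi+cr\quad\text{on }(0,1]\text{ at some time, for some }c>0 .
\end{equation}
It holds at $t=0$ for large $k$. Suppose that it holds at time $t_0$ for some $k\ge0$. Since $\vartheta>b$ near $r=1$, Lemma \ref{sub}(d) gives $a_0$ with $\vartheta\ge\Psi(\cdot,a_0)-k\pi$ at time $t_0$. Lemma \ref{comp}, started at $t_0$, then yields $(*_{k-1})$. After finitely many steps we reach the impossible case $k=0$.

\smallskip
(ii) Rescaling $g$ and $h$ only rescales time. So we may assume that $j:S^n\to N$ is a totally geodesic isometric immersion of the unit sphere, and that $g=\psi(|x|)^2g_0$ with $\frac12\le\psi^2\le2$ on $B_8\subset U$.

Lemma \ref{holder} and Lemma \ref{confine} with $\ell=0$ have the following consequence, for any target.
\begin{itemize}
\item[($\dagger$)] Let $K$ be a compact subset of a connected open set $\Omega\subset B_4$. If a regular solution equals $q$ on $\Omega\times\{0\}$ and stays within distance $\eta/2$ of $q$ on $\Omega\times[0,T']$, then it equals $q$ on $K\times[0,T']$, provided that $T'$ is small in terms of $K$, $\Omega$ and the initial energy.
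\end{itemize}
Indeed, Lemma \ref{holder} supplies \eqref{H} on a smaller neighborhood of $K$.

Choose a smooth nondecreasing $\chi_1$ with $\chi_1(r)=r$ near $0$ and $\chi_1=\pi$ for $r\ge1$. Choose a smooth $\chi_2$ with $\chi_2(r)=2r$ on $[0,1]$ and $\chi_2=0$ for $r\ge\frac32$. For $0<\lambda\le1$, the angle
\[\vartheta^\lambda(r)=\chi_1(r/\lambda)+\chi_2(r)\]
defines a smooth map $w^\lambda:M\to S^n$, equal to the south pole $q$ outside $B_{3/2}$. Its energy is bounded independently of $\lambda$. Let $w$ be the solution starting from $w^\lambda$. We may assume that $T$ is small, independently of $\lambda$.

Put $\Omega=\{\frac32<|x|<3\}$ and $K=\{2\le|x|\le\frac52\}$. Let $T'\le T$ with $T'<T_{\max}(w^\lambda)$, and suppose that $d(w,q)\le\eta/2$ on $\Omega\times[0,T']$. By ($\dagger$), $w=q$ on $K\times[0,T']$. So we may replace $w$ on $B_2$ by the constant $q$, or by $R^{-1}w(R\,\cdot)$ with $R\in O(n)$, and still have a regular solution. By uniqueness, $w=q$ outside $B_2$ and $w$ is equivariant on $B_4$. Its angle satisfies, by Lemma \ref{energy} and interpolation on the interval $1\le r\le3$,
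\[\|\vartheta(t)-\vartheta^\lambda\|_{L^\infty}^2\le C\|\vartheta(t)-\vartheta^\lambda\|_{L^2}\|\vartheta(t)-\vartheta^\lambda\|_{W^{1,2}}\le CT^{1/2}.\]
For small $T$ this gives $d(w,q)\le\eta/4$ on $\Omega\times[0,T']$ and $\vartheta\ge\pi+1$ at $r=1$. By continuity, all these conclusions hold as long as $t\le T$ and $t<T_{\max}(w^\lambda)$.

Take $b=\pi+1$, $a_0=1$ and $a_1=\min\{1,c_1T\}$. By Lemma \ref{sub}(c),
\[\Psi(\log r,a_1)\le\min\{\pi+2r,\ C(a_1)r\}.\]
On the other hand, $\vartheta^\lambda=\pi+2r$ on $[\lambda,1]$ and $\vartheta^\lambda\ge cr/\lambda$ on $[0,\lambda]$. So $\vartheta^\lambda\ge\Psi(\log r,a_1)$ for small $\lambda$. Lemma \ref{comp} with $k=0$ shows that $T_{\max}(w^\lambda)\le T$.

It remains to implant $w$. Deform $v_0$ inside $B_8$ so that it equals $j(q)$ on $B_7$, and insert in $B_7\setminus\bar B_4$ a sphere of class opposite to that of $j\circ w^\lambda|_{B_2}$. The resulting map $v$ does not depend on $\lambda$. For small $T$, the solution starting from $v$ is regular on $[0,T]$, and by ($\dagger$) it equals $j(q)$ on $B_3$. Replace it on $B_3$ by $j\circ w$. Since $\tau(j\circ w)=dj(\tau(w))$, we obtain a solution of \eqref{flow}. Its initial value is smooth, homotopic to $v_0$ and equal to $v_0$ outside $U$. Its gradient is unbounded as $t\to T_{\max}(w^\lambda)\le T$.\qed

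\medskip\noindent{\bf Remark.} {\it We do not know whether finite time blow-up occurs for every metric on every closed $N$ with $\pi_n(N)\ne0$, from every closed $M$. By Theorem \ref{T1}, it can fail only if the minimizing spheres of each indecomposable class cover all of $\tN$. The round sphere has this covering property. For it, Theorem \ref{T3} needs one symmetric ball in $M$ and does not give an open set of initial maps.}

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, \emph{J. Differential Geom.} {\bf 36} (1992), 507--515.

\bibitem{CCCL} C.-N. Chen, L. F. Cheung, Y. S. Choi and C. K. Law, On the blow-up of heat flow for conformal $3$-harmonic maps, \emph{Trans. Amer. Math. Soc.} {\bf 354} (2002), 5087--5110.

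\bibitem{CL} J. Chen and Y. Li, Homotopy classes of harmonic maps of the stratified $2$-spheres and applications to geometric flows, \emph{Adv. Math.} {\bf 263} (2014), 357--388.

\bibitem{CH} L. H.-N. Cheung and M.-C. Hong, Finite time blowup of the $n$-harmonic flow on $n$-manifolds, arXiv:1708.08571.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.

\bibitem{DK} F. Duzaar and E. Kuwert, Minimization of conformally invariant energies in homotopy classes, \emph{Calc. Var. Partial Differential Equations} {\bf 6} (1998), 285--313.

\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.} {\bf 86} (1964), 109--160.

\bibitem{FR} A. Fardoun and R. Regbaoui, Heat flow for $p$-harmonic maps with small initial data, \emph{Calc. Var. Partial Differential Equations} {\bf 16} (2003), 1--16.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A} {\bf 270} (1970), 1645--1648.

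\bibitem{Hu} N. Hungerb\"uhler, $m$-harmonic flow, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 24} (1997), 593--631.

\bibitem{LY} L. Liu and H. Yin, On the finite time blow-up of biharmonic map flow in dimension four, \emph{J. Elliptic Parabol. Equ.} {\bf 1} (2015), 363--385.

\bibitem{Ma} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, \emph{Nonlinearity} {\bf 9} (1996), 273--310.

\bibitem{QT} J. Qing and G. Tian, Bubbling of the heat flows for harmonic maps from surfaces, \emph{Comm. Pure Appl. Math.} {\bf 50} (1997), 295--310.

\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of $2$-spheres, \emph{Ann. of Math.} {\bf 113} (1981), 1--24.

\bibitem{St} M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} {\bf 60} (1985), 558--581.

\bibitem{To} P. Topping, Winding behaviour of finite-time singularities of the harmonic map heat flow, \emph{Math. Z.} {\bf 247} (2004), 279--302.

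\bibitem{WW} C. Wang and S. W. Wei, Energy identity for $m$-harmonic maps, \emph{Differential Integral Equations} {\bf 15} (2002), 1519--1532.

\end{thebibliography}
\end{document}
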